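\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Op}{\mathfrak{Op}^A}
\newcommand{\Os}{\operatorname{Os}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\dbar}{{\mathchar'26\mkern-12mu d}}
\newcommand{\Am}{\mathcal{A}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\JT}{J^{\mathsf T}}

\begin{document}

\title{The Evolution Group as a Magnetic Fourier Integral Operator\\
\textit{a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
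\maketitle

\begin{abstract}
Iftimie and Purice have shown that the unitary group of a first order elliptic
magnetic pseudodifferential operator is, for small times, a magnetic Fourier
Integral Operator whose symbol is the asymptotic sum of the solutions of a
system of transport equations. We give a short self-contained proof of this
theorem, with the same hypotheses, time interval and transport equations. The
product formula is obtained from two elementary oscillating integrals, without
any partition of the domain of integration. The remainder is removed by one
inequality for integral kernels, which replaces the commutator criteria.
\end{abstract}

%..........................................................................
\section{Introduction}

The gauge covariant calculus developed in \cite{MP,IMP1} quantizes a symbol
$a$, in the presence of a magnetic field $B=dA$ on $\R^d$, by the formula
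\begin{equation}\label{weyl}
[\Op(a)u](x):=\iint e^{i(x-y)\cdot\xi}\,\omega^A(x,y)\,
a\Big(\frac{x+y}{2},\xi\Big)u(y)\,dy\,\dbar\xi,\qquad
\omega^A(x,y):=e^{-i\int_{[x,y]}A},
\end{equation}
where $\dbar\xi:=(2\pi)^{-d}d\xi$. The field and its derivatives are bounded,
but $A$ may grow at infinity. A real elliptic symbol of order 1 gives in this
way a self-adjoint operator $P$ in $L^2(\R^d)$ \cite{IMP1}. The basic example
is the relativistic Schr\"odinger operator.

In order to describe the group $e^{-itP}$, Iftimie and Purice \cite{IP}
attached to a symplectomorphism $\Phi$ with generating function $U$ the
magnetic Fourier Integral Operators (FIO)
\begin{equation}\label{fio}
[\Op_\Phi(g)u](x):=\iint e^{i(U(x,\xi)-y\cdot\xi)}\,\omega^A(x,y)\,
g(x,\xi)u(y)\,dy\,\dbar\xi .
\end{equation}
Their main result \cite[Theorem 8.6]{IP} says that
$e^{-itP}=\Op_{\Phi_t}(g_t)$ for small $|t|$. Here $\Phi_t$ is the Hamiltonian
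flow of the principal part of $a$, and $g_t$ is a symbol of order 0 whose
asymptotic expansion is given by transport equations. This is
Theorem \ref{main} below.

The proof in \cite{IP}, the only one known to us, has two heavy parts. The
first is the formula for the product of a magnetic pseudodifferential operator
($\Psi$DO) with a FIO. It is derived in \cite[Section 4]{IP}, through more than
a hundred numbered formulas, from an integral over $\R^{4d}$ cut into regions
that depend on the phase. The second is the passage from a parametrix to the
group. It uses the product in the reversed order \cite[Section 5]{IP}, the
magnetic Moyal product, and two results of \cite{IMP2}: the magnetic Beals
criterion and the invariance of the Schwartz space under $e^{-itP}$. Shorter
proofs of the Beals criterion have since been found with magnetic Gabor frames
\cite{CHP1,CHP2}; they simplify one of these inputs.

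We use none of these results. Three observations take their place.
\begin{enumerate}
\item In the product, the flux of $B$ can be integrated first, against the
symbol of the FIO alone. This only changes the amplitude, and the integral that
remains contains no magnetic field (Lemma \ref{Lq}).
\item That integral is usually treated by a \emph{translation} of the frequency
variable, which spoils the symbol estimates and makes cut-offs necessary. We
write $U(x,\xi)=\kappa(x,\xi)\cdot\xi$ and make a \emph{linear} substitution
instead. It preserves the symbol estimates everywhere, so that Taylor's formula
suffices (Lemma \ref{LI}).
\item For suitable norms on kernels, multiplication by a smoothing operator
loses neither derivatives nor decay (Lemma \ref{Lop}). The Duhamel series then
converges directly in $S^{-\infty}$.
\end{enumerate}

The general scheme (phase, transport equations, iteration of the remainder) is
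the classical one of Lax \cite{La} and Kumano-go \cite{Ku}, also followed in
\cite{IP}. The linear substitution adapts Kuranishi's argument for the
invariance of $\Psi$DO under changes of coordinates
\cite[Section 2.1]{Ho1}. The idea of factoring $\omega^A$ out of a kernel and
estimating only fluxes comes from gauge invariant perturbation theory \cite{Ne}
and from \cite{IMP1}.

Section 2 collects classical material on symbols, oscillating integrals and the
Hamilton-Jacobi equation, with proofs. Section 3 defines the operators and
contains the kernel inequality. Section 4 proves the product formula, and
Section 5 the theorem.

%..........................................................................
\section{Preliminaries}

\subsection{Notations and symbols}

We put $\jb{\xi}:=(1+|\xi|^2)^{1/2}$ and $\Sc:=\Sc(\R^d)$. The Jacobian matrix
of a map $\kappa$ is $\partial_x\kappa$. The Fr\'echet spaces
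$S^m\subset S^m_{0,1}$ consist of the smooth functions $f(x,\xi)$ satisfying,
respectively,
\[
|\partial_x^\alpha\partial_\xi^\beta f|\le C_{\alpha\beta}\jb{\xi}^{m-|\beta|},
\qquad
|\partial_x^\alpha\partial_\xi^\beta f|\le C_{\alpha\beta}\jb{\xi}^{m+|\alpha|},
\]
and $S^{-\infty}:=\bigcap_mS^m$. Symbols may be vector or matrix valued. They
may depend on further space variables, which are treated like $x$. In
particular, in $S^m_T:=C^\infty((-T,T);S^m)$ the time is one more space
variable, with locally uniform bounds. Lemma \ref{Linv} and the results of
Section 4 hold, with the same proofs, when such a variable is present.

We fix $\psi\in C_0^\infty(\R^d)$ equal to 1 near 0. If $f\in S^m$, then
$\psi(\epsilon\xi)f\in S^{-\infty}$ tends to $f$ in $S^{m+1}$ as
$\epsilon\to0$. By the chain rule, a substitution $x\mapsto\kappa(x,\xi)$ with
$\kappa-x\in S^0$ preserves every $S^m$.

\begin{lemma}\label{Linv}
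Let $\kappa$ be $\R^d$-valued, with $\kappa-x\in S^0$ and
$\|\partial_x\kappa-1\|\le\delta<1$. Then $\kappa(\cdot,\xi)$ is a
diffeomorphism of $\R^d$, and $\kappa^{-1}-x\in S^0$.
\end{lemma}

\begin{proof}
The first claim follows from the contraction principle and the inverse function
theorem. Let $\tilde S^m$ be the set of functions $f(\kappa^{-1}(x,\xi),\xi)$
with $f\in S^m$. Since $(\partial_x\kappa)^{-1}\in S^0$ and
$\partial_\xi\kappa\in S^{-1}$, we have $\partial_x\tilde S^m\subset\tilde S^m$
and $\partial_\xi\tilde S^m\subset\tilde S^{m-1}$. Hence
$\tilde S^m\subset S^m$. Now take $f=x-\kappa$.
\end{proof}

\subsection{Oscillating integrals}

\begin{definition}
A function $h\in C^\infty(\R^d_s\times\R^d_\sigma)$ is \emph{admissible} if,
for some exponents $n$ and $n_\alpha$,
\begin{equation}\label{adm}
|\partial_s^\alpha\partial_\sigma^\beta h|\le
C_{\alpha\beta}\jb{s}^{n_\alpha}\jb{\sigma}^{n},\qquad\forall\alpha,\beta.
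\end{equation}
Choosing in $\mathbb N$ first $N$ with $2N>n+d$, and then $L$ with
$2L>d+\max_{|\alpha|\le2N}n_\alpha$, we put
\begin{equation}\label{os}
\Os[h]\equiv\Os_{s,\sigma}[h]:=\iint e^{is\cdot\sigma}\jb{s}^{-2L}
(1-\Delta_\sigma)^L\big[\jb{\sigma}^{-2N}(1-\Delta_s)^Nh\big]\,ds\,\dbar\sigma .
\end{equation}
\end{definition}

The integral converges absolutely and is bounded in terms of finitely many
$C_{\alpha\beta}$. By dominated convergence, limits and derivatives with
respect to parameters may be taken under $\Os$ as long as \eqref{adm} holds
uniformly for the functions involved.

\begin{lemma}\label{Los}
\begin{enumerate}
\item $\Os[h]=\lim_{\epsilon\to0}\iint e^{is\cdot\sigma}
\psi(\epsilon s)\psi(\epsilon\sigma)h\,ds\,\dbar\sigma$. In particular $\Os[h]$
does not depend on $N$ and $L$.
\item If $n<-d$, then
$\Os[h]=\int\big(\int e^{is\cdot\sigma}h\,\dbar\sigma\big)ds$.
\item For admissible functions of the following forms, with $k\in\R^d$,
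\[
\Os[\sigma^\gamma e^{ik\cdot\sigma}u(s)]=\big((i\partial)^\gamma u\big)(-k),
\qquad \Os[u(\sigma)]=u(0).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $\psi(\epsilon s)\psi(\epsilon\sigma)h$ are uniformly admissible,
and for them we may integrate by parts in \eqref{os}. This gives (1). For (2),
take $N=0$ and integrate by parts in $\sigma$. Point (3) is Fourier inversion:
integrating first in $\sigma$, respectively in $s$, in (1) produces an
approximate identity.
\end{proof}

\begin{definition}
A smooth function $h(x,\xi;s,\sigma)$ belongs to $\Am^m$ if each function
$\jb{\xi}^{|\beta|-m}\partial_x^\alpha\partial_\xi^\beta h$ is admissible,
uniformly in $(x,\xi)$. The exponents may depend on $(\alpha,\beta)$.
\end{definition}

Thus $\Os$ maps $\Am^m$ into $S^m$, we have $\Am^m\Am^{m'}\subset\Am^{m+m'}$,
and polynomials in $\sigma$ belong to $\Am^0$. Peetre's inequality
$\jb{\xi+\lambda\sigma}^{l}\le C\jb{\xi}^l\jb{\sigma}^{|l|}$ gives, uniformly
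in $\lambda\in[0,1]$,
\begin{equation}\label{peetre}
|\partial_{x,s}^\alpha\partial_\xi^\beta\partial_\eta^\gamma F(x,s,\xi,\eta)|
\le C_{\alpha\beta\gamma}\jb{\xi}^{-|\beta|}\jb{\eta}^{m-|\gamma|}\ \
\forall\alpha,\beta,\gamma
\quad\Longrightarrow\quad F(x,s,\xi,\xi+\lambda\sigma)\in\Am^m .
\end{equation}
(The decay gained from derivatives in $\sigma$ is discarded here, so the
exponent $n$ does not depend on their number.)

\subsection{The magnetic field}

The field $B=\frac12\sum B_{jk}\,dx_j\wedge dx_k$ is identified with the real
antisymmetric matrix $(B_{jk})$, whose entries are bounded together with all
their derivatives. We fix a real $A$ with $dA=B$ whose derivatives of all
orders have polynomial growth. Stokes' formula on the triangle with vertices
$x$, $x-w$, $x-w-v$ gives
\begin{equation}\label{stokes}
\omega^A(x,x-w)\,\omega^A(x-w,x-w-v)=\omega^A(x,x-w-v)\,\Omega(x,w,v),
\end{equation}
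\[
\Omega(x,w,v):=e^{-iw\cdot C(x,w,v)v},\qquad
C(x,w,v):=\int_0^1\!\!\int_0^\lambda B(x-\lambda w-\tau v)\,d\tau\,d\lambda .
\]
All derivatives of $C$ are bounded. Therefore
\begin{equation}\label{Om}
|\partial^\alpha_{x,w,v}\Omega|\le C_\alpha\big(\jb{w}\jb{v}\big)^{|\alpha|},
\qquad \Omega(x,0,v)=1 .
\end{equation}

\subsection{The Hamilton-Jacobi equation}

Let $H\in S^1$ be real, zero for $|\xi|\le1$ and homogeneous of degree 1 in
$\xi$ for $|\xi|\ge2$. Let $\Phi_t(y,\xi)=(X_t,\Xi_t)$ be the flow of the
vector field $(\nabla_\xi H,-\nabla_xH)$.

\begin{lemma}\label{LHJ}
There exist $T>0$ and $\delta<1$ with the following properties. For $|t|<T$ the
map $\Phi_t$ has a generating function $U_t(x,\xi)=x\cdot\xi+\varphi_t(x,\xi)$,
in the sense that $\Phi_t(\nabla_\xi U_t,\xi)=(x,\nabla_xU_t)$, and
\begin{equation}\label{HJ}
\partial_tU_t=-H(x,\nabla_xU_t),\qquad U_0=x\cdot\xi .
\end{equation}
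Moreover $X-y\in S^0_T$, $\varphi\in S^1_T$, $\varphi_t(x,0)=0$, and
\begin{equation}\label{T}
\|\partial_yX_t-1\|\le\delta,\qquad\|\nabla^2_{x,\xi}\varphi_t\|\le\delta,
\qquad|t|<T.
\end{equation}
These two inequalities are the only restrictions on $T$.
\end{lemma}

\begin{proof}
As $|\dot X|\le C$ and $|\dot\Xi|\le C|\Xi|$, the flow is global and
$e^{-C|t|}|\xi|\le|\Xi_t|\le e^{C|t|}|\xi|$. For bounded $(t,\xi)$ the
trajectories stay in a region where all derivatives of the vector field are
bounded. By Gronwall's lemma all derivatives of $X_t-y$ are then bounded,
uniformly in $y$. For $|\xi|\ge2e^{C|t|}$ the map $X_t$ is homogeneous of
degree 0 in $\xi$. So $X-y\in S^0_T$ for every $T$, and the first inequality in
\eqref{T} holds for small $T$. By Lemma \ref{Linv}, $x=X_t(y,\xi)$ is then
equivalent to $y=Y_t(x,\xi)$, with $Y-x\in S^0_T$.

On the space of $(t,y,\xi)$, the contraction of $\partial_t$ with the closed
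form $d\Xi\wedge dX-dH(X,\Xi)\wedge dt$ vanishes by Hamilton's equations. This
form therefore equals its restriction $d\xi\wedge dy$ to $t=0$. Hence
$\Xi\cdot dX+y\cdot d\xi-H(X,\Xi)\,dt$ is closed. Let $U$ be its primitive in
the coordinates $(t,x,\xi)$, with $U_0=x\cdot\xi$. Then $\nabla_xU=\Xi$,
$\nabla_\xi U=y$, and \eqref{HJ} holds. Since $H$ is conserved,
$\varphi_t=-\int_0^tH(Y_\tau(x,\xi),\xi)\,d\tau$. This gives the remaining
claims, after reducing $T$ if necessary.
\end{proof}

%..........................................................................
\section{Magnetic operators: definition and first properties}

For $f\in S^m_{0,1}$ and $u\in\Sc$ we define the left quantization, denoted by
$f^A(x,D)$ in \cite{IP}:
\begin{equation}\label{left}
(f^Au)(x):=\Os_{s,\sigma}\big[f(x,\sigma)\,\omega^A(x,x-s)\,u(x-s)\big].
\end{equation}
Its distribution kernel is $\omega^A(x,y)\check f(x,x-y)$, where
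$\check f(x,z):=\int e^{iz\cdot\xi}f(x,\xi)\,\dbar\xi$. In particular $f^A$
determines $f$.

Both \eqref{weyl} and \eqref{fio} are of this form. Without magnetic field, the
Weyl operator of $a\in S^m$ has a left symbol $b\in S^m$ with $b-a\in S^{m-1}$
\cite[Section 18.5]{Ho2}. Multiplying the common kernel by $\omega^A$ gives
$\Op(a)=b^A$. Next, if $U=x\cdot\xi+\varphi$ with $\varphi\in S^1$ real, and
$g\in S^m$, then $e^{i\varphi}g\in S^m_{0,1}$ and
\[
\Op_\Phi(g)=(e^{i\varphi}g)^A .
\]
Multiplication by $e^{\pm i\varphi}$ preserves $S^{-\infty}$.

Since the Fourier transform is an automorphism of $\Sc$, the topology of
$S^{-\infty}$ is defined by the norms
\[
\|f\|_N:=\max_{|\alpha|\le N}\ \sup_{x,z}\ \jb{z}^{N-|\alpha|}
|\partial^\alpha_{x,z}\check f(x,z)|,\qquad N\in\mathbb N .
\]
They trade one derivative for one power of the weight, as \eqref{Om} does.

\begin{lemma}\label{Lop}
\begin{enumerate}
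\item The map $(f,u)\mapsto f^Au$ is continuous from $S^m_{0,1}\times\Sc$ to
$\Sc$.
\item There is a continuous bilinear map $(f,r)\mapsto f\#r$ from
$S^m_{0,1}\times S^{-\infty}$ to $S^{-\infty}$ such that $f^Ar^A=(f\#r)^A$.
\item If $f,r\in S^{-\infty}$, then
\begin{equation}\label{conv}
(f\#r)^\vee(x,z)=\int\check f(x,w)\,\Omega(x,w,z-w)\,\check r(x-w,z-w)\,dw,
\end{equation}
\begin{equation}\label{tame}
\|f\#r\|_N\le C_N\|f\|_N\|r\|_{N+d+1}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{1.} Apply $x^\gamma\partial_x^\alpha$ to the bracket in \eqref{left}.
The result is admissible with $n=m+|\alpha|$, uniformly in $x$, because
$\jb{x}\le2\jb{s}\jb{x-s}$ and $u$ decays rapidly. Each constant in \eqref{adm}
is bounded by a seminorm of $f$ times a seminorm of $u$.

\textit{2.} The integral
$r^Au=\int\omega^A(\cdot,y)\check r(\cdot,\cdot-y)u(y)\,dy$ converges in $\Sc$,
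so we may apply $f^A$ under it. By \eqref{stokes}, the kernel of $f^Ar^A$ is
$\omega^A(x,y)k(x,x-y)$, where
\[
k(x,z)=\Os_{s,\sigma}\big[f(x,\sigma)\,\Omega(x,s,z-s)\,\check r(x-s,z-s)\big].
\]
The argument of point 1, with \eqref{Om} and $\jb{z}\le2\jb{s}\jb{z-s}$, bounds
every $z^\gamma\partial^\alpha_{x,z}k$. We define $f\#r$ by $(f\#r)^\vee=k$.

\textit{3.} Formula \eqref{conv} follows from Lemma \ref{Los}.2. Apply
$\partial^\alpha_{x,z}$ to it, with $|\alpha|\le N$, and multiply by
$\jb{z}^{N-|\alpha|}\le(2\jb{w}\jb{z-w})^{N-|\alpha|}$. Consider a term with
$\alpha'$ derivatives on $\check f$ and $\alpha''$ on $\check r$. By \eqref{Om}
its integrand is at most
\[
C\big(\jb{w}\jb{z-w}\big)^{N-|\alpha'|-|\alpha''|}\,
|\partial^{\alpha'}\check f(x,w)|\,|\partial^{\alpha''}\check r(x-w,z-w)|
\le C\|f\|_N\|r\|_{N+d+1}\jb{z-w}^{-d-1}.
\]
Integration in $w$ gives \eqref{tame}.
\end{proof}

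%..........................................................................
\section{Product of a $\Psi$DO with a FIO}

\begin{hypothesis}\label{HU}
In this section $U=x\cdot\xi+\varphi$, where $\varphi\in S^1$ is real,
$\varphi(x,0)=0$ and $\|\nabla^2_{x,\xi}\varphi\|\le\delta<1$.
\end{hypothesis}

We denote by $S^m_{\rm pol}$ the space of smooth functions $q(x,w,\xi)$ with
$|\partial^\alpha_{x,w}\partial^\beta_\xi q|\le
C_{\alpha\beta}\jb{w}^{n_{\alpha\beta}}\jb{\xi}^{m-|\beta|}$ for some exponents
$n_{\alpha\beta}$. With $s=w$, these are the elements of $\Am^m$ that do not
depend on $\sigma$.

\subsection{Integrating the flux}

\begin{lemma}\label{Lq}
For $g\in S^m$ the function
\begin{equation}\label{q}
q(x,w,\xi):=\Os_{v,\theta}\big[\Omega(x,w,v)\,
e^{i(\varphi(x-w,\xi+\theta)-\varphi(x-w,\xi))}\,g(x-w,\xi+\theta)\big]
\end{equation}
belongs to $S^m_{\rm pol}$. It satisfies $q(x,0,\xi)=g(x,\xi)$ and
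\begin{equation}\label{q0}
q(x,w,\xi)-\Omega\big(x,w,-\nabla_\xi\varphi(x-w,\xi)\big)\,g(x-w,\xi)
\in S^{m-1}_{\rm pol}.
\end{equation}
\end{lemma}

\begin{proof}
For $\lambda\in[0,1]$ put
\[
\phi_\lambda(x,\xi;\theta):=\int_0^1\theta\cdot
\nabla_\xi\varphi(x,\xi+\tau\lambda\theta)\,d\tau,\qquad
\Gamma_\lambda(x,\xi;\theta):=e^{i\phi_\lambda}\,g(x,\xi+\lambda\theta).
\]
Here $\theta$ plays the role of $\sigma$, and all bounds are uniform in
$\lambda$. By \eqref{peetre}, $\phi_\lambda\in\Am^0$ and
$\partial_\lambda\phi_\lambda\in\Am^{-1}$. Moreover
$\nabla_\theta\phi_\lambda=\nabla_\xi\varphi(x,\xi+\lambda\theta)$ is bounded
with all its derivatives. So each term of
$\partial_\theta^\gamma\partial_x^\alpha\partial_\xi^\beta e^{i\phi_\lambda}$
has at most $|\alpha|+|\beta|$ factors that grow in $\theta$, whatever $\gamma$
is, and $e^{i\phi_\lambda}\in\Am^0$. It follows that $\Gamma_\lambda\in\Am^m$
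and $\partial_\lambda\Gamma_\lambda\in\Am^{m-1}$.

Let $q_\lambda:=\Os_{v,\theta}[\Omega(x,w,v)\Gamma_\lambda(x-w,\xi;\theta)]$.
By \eqref{Om}, the factor $\Omega$ and its derivatives are admissible in
$(v,\theta)$, each constant in \eqref{adm} being bounded by a power of
$\jb{w}$. Since $\Os$ uses only finitely many of these constants,
$q_\lambda\in S^m_{\rm pol}$ and
$\partial_\lambda q_\lambda\in S^{m-1}_{\rm pol}$. Now $q_1=q$, while $q_0$ is
the second term in \eqref{q0} by Lemma \ref{Los}.3. This proves \eqref{q0}.
Finally, $\Omega=1$ for $w=0$, so the same lemma gives
$q(x,0,\xi)=\Gamma_1(x,\xi;0)=g(x,\xi)$.
\end{proof}

\subsection{The integral without magnetic field}

\begin{lemma}\label{LI}
Let $b\in S^\mu$ and $q\in S^m_{\rm pol}$. Then $b(x,\nabla_xU)\in S^\mu$, and
\begin{equation}\label{I}
\mathcal I(b,q)(x,\xi):=\Os_{w,\zeta}\big[b(x,\zeta)\,
e^{i(U(x-w,\xi)-U(x,\xi))}\,q(x,w,\xi)\big]
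\end{equation}
belongs to $S^{m+\mu}$. Modulo $S^{m+\mu-2}$ we have
\begin{equation}\label{Iexp}
\mathcal I(b,q)\equiv bq+i\nabla_\xi b\cdot\nabla_wq
-\frac i2\Tr\big[\nabla^2_{\xi,\xi}b\,\nabla^2_{x,x}U\big]q,
\end{equation}
where $b$ and its derivatives are taken at $(x,\nabla_xU(x,\xi))$, and $q$ and
$\nabla_wq$ at $(x,0,\xi)$.
\end{lemma}

\begin{proof}
\textsf{The substitution.} Put
$\kappa(x,\xi):=x+\int_0^1(\nabla_\xi\varphi)(x,\tau\xi)\,d\tau$. Then
$U=\kappa\cdot\xi$ and $\|\partial_x\kappa-1\|\le\delta$. Also
$\kappa-x\in S^0$, because $\tau\jb{\tau\xi}^{-1}\le\jb{\xi}^{-1}$. We
introduce new variables $(s,\sigma)$ by
\[
s=\kappa(x,\xi)-\kappa(x-w,\xi)=Jw,\qquad \zeta=\JT(\xi+\sigma),\qquad
J:=\int_0^1(\partial_x\kappa)(x-\tau w,\xi)\,d\tau .
\]
By Lemma \ref{Linv}, $w\mapsto s$ is a diffeomorphism and $w-s\in S^0$, the
space variables being $(x,s)$. Hence $J$ and the Jacobian
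$\rho:=\det J\,\det(\partial_sw)>0$ belong to $S^0$, and $q$ remains in
$S^m_{\rm pol}$. Note also that $\|J-1\|\le\delta$ and
\begin{equation}\label{Jxi}
\JT\xi=\int_0^1(\nabla_xU)(x-\tau w,\xi)\,d\tau .
\end{equation}
The full phase in \eqref{I} becomes $w\cdot\zeta-s\cdot\xi=s\cdot\sigma$, so
that
\begin{equation}\label{Ih}
\mathcal I(b,q)=\Os_{s,\sigma}[h],\qquad
h:=b\big(x,\JT(\xi+\sigma)\big)\,q\,\rho .
\end{equation}
Indeed, for $b\in S^{-\infty}$ this is a change of variables in the iterated
integral of Lemma \ref{Los}.2. The general case follows by applying it to
$\psi(\epsilon\zeta)b(x,\zeta)$ and letting $\epsilon\to0$, with $(x,\xi)$
fixed.

\smallskip\noindent
\textsf{The estimate.} We have $(1-\delta)|\eta|\le|\JT\eta|\le2|\eta|$. When a
derivative of $F:=b(x,\JT\eta)$ falls on $J$, the factor $\eta$ that appears is
therefore compensated by the derivative of $b$. So $F$ satisfies the hypothesis
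of \eqref{peetre} with order $\mu$. Taking $s=0$ and $\eta=\xi$ gives
$b(x,\nabla_xU)\in S^\mu$. Applying \eqref{peetre} to $\partial^\gamma_\eta F$
gives, uniformly in $\lambda\in[0,1]$,
\[
(\partial_\sigma^\gamma h)(x,\xi;s,\lambda\sigma)\in\Am^{m+\mu-|\gamma|}.
\]
Thus $\mathcal I(b,q)\in S^{m+\mu}$, and the second order remainder of Taylor's
formula for $h$ at $\sigma=0$ belongs to $\Am^{m+\mu-2}$. By Lemma \ref{Los}.3,
\begin{equation}\label{two}
\mathcal I(b,q)\equiv\big(h+i\dv_s\nabla_\sigma h\big)\big|_{s=\sigma=0}
\quad\text{modulo }S^{m+\mu-2},
\end{equation}
with equality if $b$ is linear in $\zeta$.

\smallskip\noindent
\textsf{The two leading terms.} At $s=0$ we have $w=0$, $\partial_ws=J$ and
$\rho=1$. So the first term in \eqref{two} is $bq$. For the second, write
$\nabla_\sigma h|_{\sigma=0}=\rho JV$ with $V:=q\,(\nabla_\xi b)(x,\JT\xi)$. At
$s=0$ we have $\sum_kJ_{kj}\partial_{s_k}=\partial_{w_j}$, and therefore
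\[
\dv_s(\rho JV)=\dv_wV+\nu\cdot V,\qquad
\nu_j:=\sum_k\partial_{s_k}(\rho J_{kj})\big|_{s=0}.
\]
The vector $\nu$ does not depend on $b$ or $q$. For $b=\zeta_j$ and $q=1$,
formula \eqref{two} gives $\mathcal I=\partial_{x_j}U+i\nu_j$, whereas
\eqref{I} and Lemma \ref{Los}.3 give $\mathcal I=\partial_{x_j}U$. Hence
$\nu=0$. Finally, $\partial_w(\JT\xi)=-\frac12\nabla^2_{x,x}U$ at $w=0$ by
\eqref{Jxi}. So $i\dv_wV$ is the sum of the last two terms of \eqref{Iexp}.
\end{proof}

\subsection{The symbol of the product}

\begin{proposition}\label{Pprod}
Let $b\in S^\mu$ and $g\in S^m$. Then $b^A\circ\Op_\Phi(g)=\Op_\Phi(c)$ with
$c\in S^{m+\mu}$. Modulo $S^{m+\mu-2}$ we have
\begin{equation}\label{c}
c\equiv bg-i\nabla_\xi b\cdot\nabla_xg
-\frac i2\Tr\big[\nabla^2_{\xi,\xi}b\,\nabla^2_{x,x}U\big]g
+\big((M\nabla_\xi b)\cdot\nabla_\xi\varphi\big)g,
\end{equation}
where $b$ and its derivatives are taken at $(x,\nabla_xU)$, and
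\begin{equation}\label{M}
M(x,\xi):=\int_0^1(1-\tau)\,B\big(x+\tau\nabla_\xi\varphi(x,\xi)\big)\,d\tau
\ \in S^0 .
\end{equation}
\end{proposition}

\begin{proof}
We define $c:=\mathcal I(b,q)\in S^{m+\mu}$, with $q$ given by \eqref{q}.
Suppose first that $b,g\in S^{-\infty}$, and put $f:=e^{i\varphi}g$. The
Fourier transform of \eqref{conv} in $z=w+v$ is
\[
(b\#f)(x,\xi)=\int e^{-iw\cdot\xi}\,\check b(x,w)
\Big(\int e^{-iv\cdot\xi}\,\Omega(x,w,v)\,\check f(x-w,v)\,dv\Big)dw .
\]
By Lemma \ref{Los}.2 the inner integral equals
$e^{i\varphi(x-w,\xi)}q(x,w,\xi)$, and then the outer one equals
$e^{i\varphi(x,\xi)}c(x,\xi)$. This is the stated operator identity.

Each estimate in Lemmas \ref{Lq} and \ref{LI} involves finitely many seminorms
of $b$ and $g$. So $(b,g)\mapsto c$ is continuous from $S^{\mu+1}\times S^{m+1}$
to $S^{m+\mu+2}$. Approximating $b$ and $g$ by $\psi(\epsilon\xi)b$ and
$\psi(\epsilon\xi)g$ and using Lemma \ref{Lop}.1, we obtain the identity in
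general.

At $w=0$ we have $q=g$. Since $C(x,0,-\nabla_\xi\varphi)=M$, relation
\eqref{q0} gives $\nabla_wq\equiv-\nabla_xg+igM\nabla_\xi\varphi$ there, modulo
$S^{m-1}$. We insert this in \eqref{Iexp} and use the antisymmetry of $M$ to
get \eqref{c}.
\end{proof}

%..........................................................................
\section{The evolution group}

We fix a real $\chi\in C^\infty(\R^d)$ with $\chi(\xi)=0$ for $|\xi|\le1$ and
$\chi(\xi)=1$ for $|\xi|\ge2$. The assumptions are those of \cite{IP}.

\begin{hypothesis}\label{Ha}
The symbol $a\in S^1$ is real. There is a real function $a_0$, smooth for
$\xi\ne0$ and positively homogeneous of degree 1 in $\xi$, such that
$\bar a_0:=\chi a_0\in S^1$, $a-\bar a_0\in S^0$ and
$\inf_{x,\,|\xi|=1}a_0(x,\xi)>0$.
\end{hypothesis}

Let $P$ be the self-adjoint operator in $L^2(\R^d)$ defined by $\Op(a)$. We use
only that $P$ is self-adjoint and extends $\Op(a)|_{\Sc}$. As in Section 3 we
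write $\Op(a)=b^A$, so that $b-\bar a_0\in S^0$. We take $\Phi_t$, $U_t$,
$\varphi_t$ and $T$ from Lemma \ref{LHJ} with $H=\bar a_0$. Then $U_t$
satisfies Hypothesis \ref{HU}, and we define $M_t$ by \eqref{M}.

The transport operator of \cite{IP} is
\begin{equation}\label{L}
\mathfrak L^Bg:=-i\nabla_\xi\bar a_0\cdot\nabla_xg+Kg,\qquad
K:=(b-\bar a_0)-\frac i2\Tr\big[\nabla^2_{\xi,\xi}b\,\nabla^2_{x,x}U_t\big]
+(M_t\nabla_\xi b)\cdot\nabla_\xi\varphi_t\ \in S^0_T,
\end{equation}
where $\bar a_0$, $b$ and their derivatives are taken at $(x,\nabla_xU_t)$. For
$g\in S^m_T$, define $c_t$ by $b^A\circ\Op_{\Phi_t}(g_t)=\Op_{\Phi_t}(c_t)$ and
put
\[
\mathcal Rg:=c-\bar a_0(x,\nabla_xU_t)\,g-\mathfrak L^Bg .
\]
Since $\nabla_\xi(b-\bar a_0)\in S^{-1}$, Proposition \ref{Pprod} shows that
$\mathcal R$ maps $S^m_T$ into $S^{m-1}_T$. By \eqref{HJ} and
Lemma \ref{Lop}.1 we have, on $\Sc$,
\begin{equation}\label{D}
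(i\partial_t-b^A)\,\Op_{\Phi_t}(g_t)=\Op_{\Phi_t}\big((\mathcal Dg)_t\big),
\qquad \mathcal D:=i\partial_t-\mathfrak L^B-\mathcal R:\ S^m_T\to S^m_T .
\end{equation}
The transport equations of \cite[Section 8]{IP}, whose unknowns are called
$b_{t,k}$ there, are
\begin{equation}\label{tr}
\left\{\begin{array}{lll}
i\partial_tg_{t,0}=\mathfrak L^Bg_{t,0},&\quad g_{0,0}=1,&\\[2pt]
i\partial_tg_{t,k}=\mathfrak L^Bg_{t,k}+\mathcal Rg_{t,k-1},&\quad g_{0,k}=0,
&\quad k\ge1 .
\end{array}\right.
\end{equation}

\begin{lemma}\label{Ltr}
The system \eqref{tr} has a unique solution with $g_{\cdot,k}\in S^{-k}_T$ for
all $k\in\mathbb N$.
\end{lemma}

\begin{proof}
By Lemmas \ref{Linv} and \ref{LHJ}, the substitution
$g^\circ_t(y,\xi):=g_t(X_t(y,\xi),\xi)$ is a bijection of each $S^m_T$. At
$x=X_t$ we have $(\nabla_\xi\bar a_0)(x,\nabla_xU_t)=\partial_tX_t$. So the
equation $i\partial_tg=\mathfrak L^Bg+h$ becomes
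$i\partial_tg^\circ=K^\circ g^\circ+h^\circ$. Its unique solution is
\[
g^\circ_t=E_t\Big(g^\circ_0-i\int_0^tE_\tau^{-1}h_\tau^\circ\,d\tau\Big),\qquad
E_t:=\exp\Big(-i\int_0^tK^\circ_\tau\,d\tau\Big).
\]
As $E^{\pm1}\in S^0_T$, the lemma follows by induction on $k$.
\end{proof}

\begin{proposition}\label{Ppar}
There exist $\tilde g\in S^0_T$ and $r\in S^{-\infty}_T$ such that
$\tilde g-\sum_{k<N}g_{\cdot,k}\in S^{-N}_T$ for all $N$, and such that
$F_t:=\Op_{\Phi_t}(\tilde g_t)$ satisfies
\[
(i\partial_t-b^A)F_t=r_t^A,\qquad F_0=1 .
\]
\end{proposition}

\begin{proof}
We take the usual asymptotic sum
$\tilde g_t:=g_{t,0}+\sum_{k\ge1}(1-\psi(\epsilon_k\xi))g_{t,k}$. The $k$-th
term tends to 0 in the Fr\'echet space $S^{1-k}_T$ as $\epsilon_k\to0$. So we
can choose the $\epsilon_k$ such that, for every $N$, the sum over $k>N$
converges in $S^{-N}_T$. This gives the first claim. Also $\tilde g_0=1$, so
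$F_0=1$. By \eqref{tr},
$\mathcal D\sum_{k<N}g_{\cdot,k}=-\mathcal Rg_{\cdot,N-1}\in S^{-N}_T$. Hence
$\mathcal D\tilde g\in S^{-N}_T$ for every $N$. In view of \eqref{D} we may take
$r:=e^{i\varphi}\mathcal D\tilde g$.
\end{proof}

We can now prove the theorem of Iftimie and Purice. It is stated in \cite{IP}
with $C^1$ dependence on $t$; the argument gives $C^\infty$.

\begin{theorem}\label{main}
Let $a$ satisfy Hypothesis \ref{Ha}, let $P$ be the self-adjoint operator
defined by $\Op(a)$, and let $\Phi_t$ be the Hamiltonian flow of $\bar a_0$.
Let $T>0$ be such that \eqref{T} holds with some $\delta<1$, as it does for all
small $T$. Then there exists $g\in C^\infty((-T,T);S^0)$ such that:
\begin{enumerate}
\item $e^{-itP}u=\Op_{\Phi_t}(g_t)u$ for all $u\in\Sc$ and $|t|<T$;
\item $g_t\sim\sum_{k\ge0}g_{t,k}$, where the $g_{t,k}$ solve the transport
equations \eqref{tr}. More precisely,
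$g-\sum_{k<N}g_{\cdot,k}\in C^\infty((-T,T);S^{-N})$ for every $N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $G_t:=e^{-itP}$ and let $u\in\Sc$. The map $\tau\mapsto F_\tau u$ is $C^1$
with values in $\Sc$, where $P=b^A$. Integrating
$\partial_\tau(G_{t-\tau}F_\tau u)=-iG_{t-\tau}r_\tau^Au$ gives Duhamel's
formula
\begin{equation}\label{duh}
G_tu=F_tu+i\int_0^tG_{t-\tau}\,r_\tau^Au\,d\tau .
\end{equation}
We iterate it at the level of symbols:
\[
p_{t,0}:=e^{i\varphi_t}\tilde g_t,\qquad
p_{t,k}:=i\int_0^tp_{t-\tau,k-1}\#r_\tau\,d\tau\quad(k\ge1).
\]
The map $t\mapsto p_{t,0}$ is continuous into $S^1_{0,1}$. By
Lemma \ref{Lop}.2, $t\mapsto p_{t,k}$ is then continuous into $S^{-\infty}$ for
$k\ge1$. Fix $T_0<T$ and $N$. Induction with \eqref{tame} gives a constant $C$
such that
\[
\|p_{t,k}\|_N\le\frac{(C|t|)^k}{k!},\qquad k\ge1,\quad|t|\le T_0 .
\]
So $p_t:=\sum_{k\ge1}p_{t,k}$ converges in $C((-T,T);S^{-\infty})$.

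By \eqref{duh}, the differences $Q_{t,k}:=G_t-\sum_{0\le j<k}p_{t,j}^A$ satisfy
$Q_{t,0}=G_t$ and $Q_{t,k+1}u=i\int_0^tQ_{t-\tau,k}\,r_\tau^Au\,d\tau$. The
operator $r^A_\tau$ preserves $\Sc$. It is bounded in $L^2$, uniformly for
$|\tau|\le T_0$, since its kernel is dominated by
$\|r_\tau\|_{d+1}\jb{x-y}^{-d-1}$. As $G_t$ is unitary, we obtain
$\|Q_{t,k}u\|_{L^2}\le(C'|t|)^k\|u\|_{L^2}/k!\to0$. Therefore
\begin{equation}\label{GF}
G_tu=F_tu+p_t^Au .
\end{equation}

Differentiating \eqref{GF} in $L^2$ gives
$i\partial_t(p_t^Au)=Pp_t^Au-r_t^Au=(b\#p_t-r_t)^Au$. An operator determines
its symbol, so $p_t=-i\int_0^t(b\#p_\tau-r_\tau)\,d\tau$. By Lemma \ref{Lop}.2
and induction on the number of derivatives in $t$, we get $p\in S^{-\infty}_T$.
The symbol
\[
g_t:=\tilde g_t+e^{-i\varphi_t}p_t
\]
thus differs from $\tilde g_t$ by an element of $S^{-\infty}_T$. It satisfies
(1) by \eqref{GF}, and (2) by Proposition \ref{Ppar}.
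\end{proof}

\begin{remark}
The conditions \eqref{T} are the two restrictions imposed on $T$ in \cite{IP}.
If $a_0$ depends only on $\xi$, then $X_t=y+t\nabla\bar a_0(\xi)$ and
$\varphi_t=-t\bar a_0(\xi)$, so they hold with $\delta=0$ and $T=\infty$. In
particular, for the relativistic Schr\"odinger operator $\Op(\jb{\xi})$ we
recover the representation for all $t\in\R$.
\end{remark}

\begin{thebibliography}{00}

\bibitem{CHP1} H. D. Cornean, B. Helffer and R. Purice: \textit{A Beals
criterion for magnetic pseudodifferential operators proved with magnetic Gabor
frames}, arXiv:1804.05220.

\bibitem{CHP2} H. D. Cornean, B. Helffer and R. Purice: \textit{Matrix
representation of magnetic pseudo-differential operators via tight Gabor
frames}, arXiv:2212.12229.

\bibitem{Ho1} L. H\"ormander: \textit{Fourier integral operators I}, Acta Math.
\textbf{127}, 79--183 (1971).

\bibitem{Ho2} L. H\"ormander: \textit{The Analysis of Linear Partial
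Differential Operators III}, Springer-Verlag, 1985.

\bibitem{IMP1} V. Iftimie, M. M\u antoiu and R. Purice: \textit{Magnetic
pseudodifferential operators}, Publ. RIMS \textbf{43}, 585--623 (2007).

\bibitem{IMP2} V. Iftimie, M. M\u antoiu and R. Purice: \textit{Commutator
criteria for magnetic pseudodifferential operators}, Comm. Part. Diff. Eq.
\textbf{35}, 1058--1094 (2010).

\bibitem{IP} V. Iftimie and R. Purice: \textit{Magnetic Fourier Integral
Operators} (extended version), arXiv:1009.5218 (2010).

\bibitem{Ku} H. Kumano-go: \textit{A calculus of Fourier integral operators on
$R^n$ and the fundamental solution for an operator of hyperbolic type}, Comm.
Part. Diff. Eq. \textbf{1}, 1--44 (1976).

\bibitem{La} P. D. Lax: \textit{Asymptotic solutions of oscillatory initial
value problems}, Duke Math. J. \textbf{24}, 627--646 (1957).

\bibitem{MP} M. M\u antoiu and R. Purice: \textit{The magnetic Weyl calculus},
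J. Math. Phys. \textbf{45}, 1394--1417 (2004).

\bibitem{Ne} G. Nenciu: \textit{On asymptotic perturbation theory for quantum
mechanics: almost invariant subspaces and gauge invariant magnetic perturbation
theory}, J. Math. Phys. \textbf{43}, 1273--1298 (2002).

\end{thebibliography}
\end{document}
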